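\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\Nbar}{\overline{N}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[A non-Archimedean second main theorem]{A non-Archimedean second main theorem for general small functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

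\begin{abstract}
We prove a second main theorem for $q$ moving targets, with counting functions truncated at level one, over any complete algebraically closed non-Archimedean field of characteristic zero. The meromorphic function is arbitrary, and the targets need only avoid one fixed algebraic differential equation. The coefficient we obtain is $q-8/3-\epsilon$. It improves to Yamanoi's coefficient $q-2-\epsilon$ as soon as one further general target is deficient.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic zero, complete for a nontrivial non-Archimedean absolute value; the main example is $\C_p$. Write $\M$ for the field of meromorphic functions on $K$ and $T(r,f)$ for the characteristic function of $f\in\M$. Recall that $a\in\M$ is {\em small} with respect to $f$ if $T(r,a)=o(T(r,f))$. For $a\neq f$, we let $\Nbar(r,a)$ be the counting function of the zeros of $f-a$, each counted once, and we put
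\[
\theta(r,a):=T(r,f)-\Nbar(r,a),\qquad \Theta(a):=\liminf_{r\to\infty}\frac{\theta(r,a)}{T(r,f)}.
\]
The same notation applies to $a=\infty$, using the poles of $f$. We call $a$ {\em deficient} if $\Theta(a)>0$.

Over the complex numbers, Yamanoi \cite{Yamanoi} answered a question of Nevanlinna by proving that distinct small functions $a_1,\dots,a_q$ satisfy
\begin{equation}\label{yamanoi}
(q-2-\epsilon)\,T(r,f)\le\sum_{i=1}^q\Nbar(r,a_i)
\end{equation}
for every $\epsilon>0$ and all $r$ outside a small exceptional set. The version in which zeros are counted with multiplicity is due to Osgood \cite{Osgood} and Steinmetz \cite{Steinmetz}. Yamanoi's argument rests on Ahlfors' theory of covering surfaces, and wild ramification prevents one from imitating it over $\C_p$: already $z\mapsto z^p$ maps the disc $|z-1|<1$ onto itself with degree $p$ and no critical point. Over $K$, the inequality (\ref{yamanoi}) is known for constant targets (\cite{Boutabaa}, \cite[\S3]{Cherry}), and hence for $q=3$, but it is open in general. Escassut and Yang \cite{EscassutYang} proved it with $q/3$ in place of $q-2$, and An and Phuong \cite{AnPhuong} with $2q/5$ when $q\ge5$.

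In this note we come within $2/3$ of the expected coefficient, for every $f$, provided that the targets are general. For a differential ring $\A$, let $\A\{y\}:=\A[y,y',y'',\dots]$ be the ring of differential polynomials, and similarly in several variables. We say that $b\in\M$ is {\em differentially transcendental} over some elements of $\M$ if $b,b',b'',\dots$ are algebraically independent over the field generated over $\Q$ by those elements and their derivatives. A subset of $\M$ is {\em differentially independent} if each of its members is differentially transcendental over the others. Given $a_1,\dots,a_q$, set
\[
S(r):=1+\log r+\sum_{i=1}^qT(r,a_i).
\]
Throughout, $r\ge1$ and implied constants are independent of $r$.

\begin{theorem}\label{main}
Let $q\ge3$ and $\epsilon>0$. There is a nonzero $\Delta\in\Z\{w_1,\dots,w_q\}$, depending only on $q$ and $\epsilon$, such that the following hold for all distinct $f,a_1,\dots,a_q\in\M$ with $\Delta(a_1,\dots,a_q)\neq0$:
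\begin{enumerate}
\item\label{dichotomy} For each index $j$,
\[
\min\Big\{\theta(r,a_j),\ \sum_{i\neq j}\theta(r,a_i)-2T(r,f)\Big\}\le\epsilon\,T(r,f)+O(S(r)).
\]
\item\label{eightthirds} We have
\[
\Big(q-\frac83-\epsilon\Big)T(r,f)\le\sum_{i=1}^q\Nbar(r,a_i)+O(S(r)).
\]
\end{enumerate}
Moreover, if $a_j$ is differentially transcendental over the other $a_i$, then $(\ref{dichotomy})$ holds for that index $j$ whether or not $\Delta(a_1,\dots,a_q)$ vanishes.
\end{theorem}

There is no restriction on the growth of $f$ or on the residue characteristic, and there is no exceptional set of radii. The condition on the targets holds for a dense Zariski open set of $q$-tuples of polynomials of any sufficiently large degree (Example~\ref{general}). It holds for all $\epsilon$ at once when the targets are differentially independent.

Part (\ref{dichotomy}) says that a deficiency at one target, however small, forces the sharp inequality on the remaining ones. This has the following consequences.

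\begin{corollary}\label{cor}
Let $f\in\M$ be transcendental.
\begin{enumerate}
\item\label{corone} Let $a_1,\dots,a_q$ be arbitrary distinct small functions. If some deficient small function is differentially transcendental over them, then $(\ref{yamanoi})$ holds for every $\epsilon>0$ and all large $r$.
\item\label{cortwo} The same conclusion holds if $\Theta(\infty)>0$, for instance if $f$ is entire, and the small functions $a_1,\dots,a_q$ are differentially independent.
\item\label{corthree} Let $\mathcal{F}$ be a differentially independent set of small functions, with $s$ deficient members. Then $\sum_{a\in\mathcal{F}}\Theta(a)\le2$ if $s\le3$ or $s=\infty$, and otherwise
\[
\sum_{a\in\mathcal{F}}\Theta(a)\le\frac{2s}{s-1}\le\frac83.
\]
\end{enumerate}
\end{corollary}

The examples in \S\ref{examples} show that general targets are plentiful, that the number $2$ in Theorem~\ref{main}(\ref{dichotomy}) cannot be lowered, and where the difficulty of the proof lies.

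\begin{remark}
We do not prove the full analogue of Yamanoi's theorem. Whether the condition on the targets can be dropped, and whether $8/3$ can always be replaced by $2$, remain open.
\end{remark}

\begin{remark}
The proof has two steps. We first construct a differential polynomial $P$ which does for moving targets what a power of $y'$ does for constant ones. It is a logarithmic jet differential (\cite{GreenGriffiths}, \cite{Noguchi}) that is regular on several root covers at once; compare the orbifold jet differentials of \cite{CDR}. Its existence comes from the harmonic-sum estimate of Demailly \cite{Demailly}, which we reprove in the form we need.

It may happen that $P(f)=0$. We then differentiate $P$ with respect to $f$ and to one of the targets. The idea of differentiating along a general parameter is taken from the work of Ein--K\"uchle--Lazarsfeld \cite{EKL} and Siu \cite{Siu}; Huynh, Vu and Xie \cite{HVX} used it to obtain a truncated second main theorem for general complex hypersurfaces. What keeps our constant bounded is that the degree of $P$ barely exceeds its order of vanishing at each target, which limits the number of derivatives required.
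\end{remark}

\section{Counting functions and differential polynomials}

We begin with the facts we need from value distribution theory, for which \cite{Cherry} is a reference. A {\em divisor} is a function $Z\colon K\to\Z$ with finite support in each bounded set. By the Weierstrass product construction, every divisor has the form $\dv h=(h)_0-(h)_\infty$ with $h\in\M^\times$. Put
\[
N(r,Z):=\sum_{|\zeta|\le r}Z(\zeta)\log\frac{r}{\max(1,|\zeta|)}.
\]
Let $|\cdot|_r$ be the absolute value on $\M$ with $|\sum c_lz^l|_r=\max|c_l|r^l$. It satisfies $|h'|_r\le|h|_r/r$ and Jensen's formula
\begin{equation}\label{jensen}
\log|h|_r=N(r,\dv h)+\log|h|_1.
\end{equation}
The characteristic function is $T(r,h):=\log^+|h|_r+N(r,(h)_\infty)$. It is subadditive for sums and products, and $T(r,1/h)=T(r,h)+O(1)$. If $h$ is transcendental then $\log r=o(T(r,h))$.

The classical second main theorem says that $\theta(r,0)+\theta(r,1)+\theta(r,\infty)\le2T(r,f)+O(1)$. Applying it to the cross ratio
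\begin{equation}\label{cross}
\frac{(f-a_1)(a_3-a_2)}{(f-a_2)(a_3-a_1)}
\end{equation}
gives, for any distinct $f,a_1,a_2,a_3\in\M$,
\begin{equation}\label{three}
\theta(r,a_1)+\theta(r,a_2)+\theta(r,a_3)\le2T(r,f)+O(S(r)).
\end{equation}

\begin{lemma}\label{jets}
If $G\in\M\{y_1,\dots,y_l\}$ is nonzero, then $G(\pi_1,\dots,\pi_l)\neq0$ for some $\pi_1,\dots,\pi_l\in K[z]$ of degree at most the order of $G$.
\end{lemma}

\begin{proof}
Choose $\zeta\in K$ at which the coefficients of $G$ are regular and not all zero. The value of $G(\pi_1,\dots,\pi_l)$ at $\zeta$ is a nonzero polynomial in the numbers $\pi_i^{(j)}(\zeta)$, and these may be prescribed freely.
\end{proof}

The {\em degree} of a monomial of $\A\{y\}$ is its total degree in $y,y',y'',\dots$. Its {\em weight} is computed by giving $y^{(j)}$ weight $j$.

\begin{definition}\label{type}
Let $\alpha_1,\dots,\alpha_q\in\A$, and let $n,D,E$ be positive integers. We say that $P\in\A\{y\}$ has {\em type $(n,D,E)$} for $\alpha_1,\dots,\alpha_q$ if:
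\begin{enumerate}
\item\label{atinfty} $P$ has degree at most $D$, and $P^*(x):=x^{n+D}P(1/x)$ lies in $\A\{x\}$.
\item\label{lowdeg} For each $i$, all monomials of $P_i(u):=P(\alpha_i+u)\in\A\{u\}$ have degree at least $n$.
\item\label{roots} For each $i$ and $1\le e\le E$, we have $P_i(g^e)\in g^{n(e-1)}\A\{g\}$.
\end{enumerate}
\end{definition}

These conditions are preserved by homomorphisms of differential rings $\A\to\A'$, although the image of $P$ may be zero. If the $\alpha_i$ are constants, then $(y')^n$ has type $(n,n,E)$. We will see that moving targets cost only an arbitrarily small increase in $D/n$.

For positive integers $k$ and $B$, let $M$ be the set of $\m=(m_1,\dots,m_k)\in\Z_{\ge0}^k$ with $\sum jm_j\le B$, and write $|\m|:=\sum m_j$.

\begin{lemma}[{cf.~\cite{Demailly}}]\label{concentration}
Let $\eta>0$. There are $k$, $B$ and $n$, with $n$ as large as we please, such that
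\[
\sigma:=\sum_{\m\in M}\big||\m|-n\big|\le\eta\,n\cdot\#M.
\]
\end{lemma}

\begin{proof}
Let $(x_1,\dots,x_k)$ be uniformly distributed on the simplex $x_j\ge0$, $\sum x_j\le1$. The mean of $x_j$ is $1/(k+1)$. The mean of $x_ix_j$ is $1/((k+1)(k+2))$ if $i\neq j$, and twice this if $i=j$. So the covariances are negative and the variances are less than $(k+1)^{-2}$. Put $h_k:=\sum_{j\le k}1/j$. Then $X:=\sum x_j/j$ has mean $c:=h_k/(k+1)$ and variance at most $2(k+1)^{-2}$, whence the mean of $|X-c|$ is at most $\sqrt2\,c/h_k$.

Fix $k$ with $\sqrt2/h_k<\eta$, and take $n:=\lceil cB\rceil$. As $B\to\infty$, the points $(jm_j/B)_j$ equidistribute in the simplex, and the value of $X$ at such a point is $|\m|/B$. Thus $\sigma/(n\cdot\#M)$ tends to the mean of $|X-c|/c$, which is less than $\eta$.
\end{proof}

\begin{proposition}\label{existence}
Let $\A$ be a differential domain of characteristic zero and let $\alpha_1,\dots,\alpha_q\in\A$ be distinct. For all $E\ge1$ and $\delta>0$, there are $n\le D\le(1+\delta)n$ and a nonzero $P\in\A\{y\}$ of type $(n,D,E)$ for $\alpha_1,\dots,\alpha_q$.
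\end{proposition}

\begin{proof}
Since we can clear denominators, we may replace $\A$ by its fraction field $F$. Put $\kappa:=q(E+1)+2$, apply Lemma~\ref{concentration} with $\eta=\delta/(2\kappa)$ and $n\ge2/\delta$, and set $D:=n+\lfloor\delta n\rfloor$. Then
\begin{equation}\label{budget}
(D-n)\cdot\#M\ge\kappa\sigma.
\end{equation}

Write $y^{\m}:=\prod_{j=1}^k(y^{(j)})^{m_j}$, and let $V$ be the $F(y)$-vector space with basis $\{y^\m\}_{\m\in M}$. Suppose that $\ell_1,\dots,\ell_k$ have the form
\[
\ell_j=c_jy^{(j)}+\big(\text{a polynomial in $y',\dots,y^{(j-1)}$ over $F(y)$ of weight}\le j\big)
\]
with $c_j\in F(y)^\times$. Then the products $\ell^\m:=\prod\ell_j^{m_j}$, for $\m\in M$, also form a basis of $V$. The change of basis is triangular for the lexicographic order on $(m_k,\dots,m_1)$, with diagonal entries $\prod c_j^{m_j}$.

We define a vector bundle $\mathcal V$ on the projective $y$-line over $F$, with generic fibre $V$, by giving a lattice at each closed point. Away from $\alpha_1,\dots,\alpha_q,\infty$ we take the lattice spanned by the $y^\m$. The contribution of each remaining point to $\deg\mathcal V$ is minus the order there of the determinant of a basis of its lattice with respect to the $y^\m$.

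At $\infty$, put $x:=1/y$, define $x^\m$ in the same way as $y^\m$, and take the lattice spanned by
\begin{equation}\label{latinf}
x^{-n-D+\max(0,\,n-|\m|)}\,x^\m\qquad(\m\in M).
\end{equation}
The coefficient of $y^{(j)}$ in $x^{(j)}$ is $-x^2$, so this point contributes
\[
\sum_{\m\in M}\big(n+D-2|\m|-\max(0,n-|\m|)\big)\ge(D-n)\cdot\#M-2\sigma.
\]

At $\alpha_i$, put $u:=y-\alpha_i$, and for $e\ge1$ define
\[
\ell_{e,0}:=1,\qquad\ell_{e,j+1}:=\ell_{e,j}'+\frac{u'}{eu}\,\ell_{e,j}.
\]
The substitution $u=g^e$ turns $\ell_{e,j}$ into $g^{(j)}/g$; in particular $\ell_{1,j}=u^{(j)}/u$. Give $\ell_{1,j}$ weight $j$. By induction on $j$, the difference $\ell_{e,j}-\ell_{1,j}/e$ is a polynomial of weight $j$ in $\ell_{1,1},\dots,\ell_{1,j-1}$ with rational coefficients. It follows that the $\Q$-span of the products $\ell_e^\m$, for $\m\in M$, is independent of $e$. The same is then true of the lattice $\Lambda$ spanned by the $u^n\ell_e^\m$. Taking $e=1$, we see that $\Lambda$ would contribute $\sum(|\m|-n)\ge-\sigma$. Let $\Lambda_e\subseteq\Lambda$ be spanned by
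\begin{equation}\label{latfin}
u^{\max(n,|\m|)}\,\ell_e^\m\qquad(\m\in M).
\end{equation}
Its colength in $\Lambda$ is at most $\sigma$. At $\alpha_i$ we take the lattice $\Lambda_1\cap\dots\cap\Lambda_E$, which has colength at most $E\sigma$ and so contributes at least $-(E+1)\sigma$.

By (\ref{budget}) we have $\deg\mathcal V\ge0$, so the Riemann--Roch theorem provides a nonzero global section $P$. For $e=1$, the elements (\ref{latfin}) are monomials in $u,u',\dots$ of degree at least $n$. Hence $P$ lies in $F\{y\}$ and satisfies Condition~(\ref{lowdeg}). The substitution $u=g^e$ turns (\ref{latfin}) into $g^{e\max(n,|\m|)-|\m|}g^\m$, and this exponent is at least $n(e-1)$; this gives Condition~(\ref{roots}). Finally, (\ref{latinf}) shows that $P^*$ is a polynomial whose monomials have degree at least $n$. The substitution $y=1/x$ changes the sign of the degree of a homogeneous expression, so $P$ has degree at most $D$. This is Condition~(\ref{atinfty}).
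\end{proof}

Although Condition~(\ref{roots}) mentions only the multiplicities $e\le E$, it controls zeros of every multiplicity, including zeros that move in a family.

\begin{lemma}\label{allmult}
Give $R:=K[\![s,t]\!]$ the derivation $\partial/\partial t$, and suppose that $G\in R\{u\}$ satisfies $G(g^e)\in g^{n(e-1)}R\{g\}$ for $1\le e\le E$. Let $c\in K$, $\tau:=t+cs$ and $h\in R^\times$. Then for every $e\ge1$, the element $G(\tau^eh)$ is divisible by $\tau^{n(e-\lceil e/E\rceil)}$.
\end{lemma}

\begin{proof}
Write $e=e_1+\dots+e_b$ with $b=\lceil e/E\rceil$ and $1\le e_l\le E$. In the factorial ring $R[\![t_1,\dots,t_b]\!]$, consider $U:=h\prod(\tau-t_l)^{e_l}$. Localize at the prime $\tau-t_l$ and adjoin an $e_l$-th root of the unit $U/(\tau-t_l)^{e_l}$. This is a finite \'etale extension, so the derivation extends to it, and there $U=g^{e_l}$ with $g$ a multiple of $\tau-t_l$. Therefore $(\tau-t_l)^{n(e_l-1)}$ divides $G(U)$. As these primes are distinct, the product over $l$ of these powers divides $G(U)$. Now set every $t_l=0$.
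\end{proof}

\section{Proof of Theorem~\ref{main}}

Fix distinct $f,a_1,\dots,a_q\in\M$. Let $\A_0\subseteq\M$ be the ring generated over $\Z$ by $a_1,\dots,a_{q-1}$ and their derivatives, and put $\A:=\A_0\{w\}$. Through Proposition~\ref{key}, we suppose given $P=P(w,y)\in\A\{y\}$, of type $(n,D,E)$ for $a_1,\dots,a_{q-1},w$, such that $n\le D\le(1+\delta)n$ and
\begin{equation}\label{nonzero}
P(a_q,y)\neq0\quad\text{in }\M\{y\}.
\end{equation}
Set $u_i:=f-a_i$ and $Z_\infty:=(f)_\infty$. Let $R_i$ be the divisor with multiplicity $e-1$ at each zero of $u_i$ of order $e$, and let
\[
Z:=\sum_i(a_i)_\infty+\sum_{i<j}(a_i-a_j)_0,
\]
so that $N(r,Z)=O(S(r))$.

We first replace $P(a_q,f)$, which may vanish, by a nonzero function. Expand
\[
P(a_q+W,f+Y)=\sum_{k,l\ge0}\Pi_{k,l}(Y,W)
\]
with $\Pi_{k,l}\in\M\{Y,W\}$ homogeneous of degree $k$ in $Y$ and $l$ in $W$. Let $\nu$ be the least value of $k+l$ with $\Pi_{k,l}\neq0$. Setting $W=0$ and using (\ref{nonzero}), we see that
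\begin{equation}\label{nu}
\nu\le D.
\end{equation}
Put $H:=\sum_{k+l=\nu}\Pi_{k,l}$. Among the pairs with $k+l=\nu$ and $\Pi_{k,l}\neq0$, let $(\nu_1,\nu_2)$ be the one with $k$ least.

Choose $\phi_0,\psi_0\in\M^\times$ with
\[
\dv\phi_0=\sum_{i<q}R_i-2Z_\infty,\qquad\dv\psi_0=R_q.
\]
By Lemma~\ref{jets}, applied to $\Pi_{\nu_1,\nu_2}(\phi_0Y,\psi_0W)\,YW$, there are nonzero polynomials $\pi_1,\pi_2$ such that $\phi:=\pi_1\phi_0$ and $\psi:=\pi_2\psi_0$ satisfy
\[
Q:=\Pi_{\nu_1,\nu_2}(\phi,\psi)\neq0.
\]

Let $s$ and $\lambda$ be variables with derivative zero. By the minimality of $\nu$, any power series $\tilde f=f+sv_1+O(s^2)$ satisfies
\begin{equation}\label{leading}
P(a_q+sv_2,\tilde f)=s^\nu H(v_1,v_2)+O(s^{\nu+1}).
\end{equation}
Here the coefficients may lie in any differential field containing $\M$. By the minimality of $\nu_1$, the function $Q$ is the coefficient of $\lambda^{\nu_1}$ in each of
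\begin{equation}\label{twoforms}
H(\lambda\phi,\psi)\qquad\text{and}\qquad H(\lambda\phi,\lambda\phi+\psi).
\end{equation}
Consequently $Q$ is the coefficient of $s^\nu\lambda^{\nu_1}$ in each of the following expressions, the last of which requires $f\neq0$:
\begin{gather}
P_i(a_q+s\psi,\ u_i+s\lambda\phi)\qquad(i<q),\label{formi}\\
P_q(a_q+s\lambda\phi+s\psi,\ u_q-s\psi),\label{formq}\\
f^{n+D}\,P^*(a_q+s\psi,\ f^{-1}-s\lambda f^{-2}\phi).\label{forminf}
\end{gather}

\begin{lemma}\label{size}
There is a constant $C$ with the following property. Let $\|\cdot\|$ be a non-Archimedean absolute value on $\M$, and let $L\ge1$ satisfy $\|h'\|\le L\|h\|$ for all $h$, $\|a_i\|\le L$ for all $i$, and $\|a_i-a_j\|\ge1/L$ for all $i\neq j$. Put $\mu:=\max(1,\|f\|)$ and $\mu_i:=\min(1,\|u_i\|)$. Then
\[
\|Q\|\le L^C\,\mu^{n+D}\,(\mu_1\cdots\mu_q)^n
\left(\frac{\|\phi\|}{\mu^2\mu_1\cdots\mu_{q-1}}\right)^{\nu_1}
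\left(\frac{\|\psi\|}{\mu_q}\right)^{\nu_2}.
\]
\end{lemma}

\begin{proof}
Expand the coefficient of $s^\nu\lambda^{\nu_1}$ in (\ref{formi}), (\ref{formq}) or (\ref{forminf}) as a sum of monomials with integer coefficients. Each monomial has exactly $\nu_1$ factors that are derivatives of $\phi$, or of $f^{-2}\phi$ in the last case, and exactly $\nu_2$ that are derivatives of $\psi$. Here derivatives of order zero are included. The derivatives of the $a_i$ contribute a bounded power of $L$.

If $\|f\|>L$, then $\mu=\|f\|$ and every $\mu_i=1$. In this case (\ref{forminf}) gives
\[
\|Q\|\le L^C\mu^{n+D-2\nu_1}\|\phi\|^{\nu_1}\|\psi\|^{\nu_2},
\]
as required.

Suppose that $\|f\|\le L$, and choose $i$ with $\|u_i\|$ least. Then $1\le\mu\le L$. For $j\neq i$ we have $\|u_j\|\ge\|a_i-a_j\|$, so $1/L\le\mu_j\le1$. We therefore need only check the exponent of $\mu_i$. Note that $\|u_i\|\le L\mu_i$. If $i<q$, then by Definition~\ref{type}(\ref{lowdeg}) each monomial arising from (\ref{formi}) has at least $n-\nu_1$ factors that are derivatives of $u_i$. If $i=q$, each monomial arising from (\ref{formq}) has at least $n-\nu_2$ such factors, because $\phi$ does not occur in the second argument. Since $\mu_i\le1$, the lemma follows.
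\end{proof}

\begin{lemma}\label{divisor}
For some constant $C'$ we have
\[
\dv Q\ge n\Big(1-\frac1E\Big)\sum_{i=1}^qR_i-(n+D)Z_\infty-C'Z.
\]
\end{lemma}

\begin{proof}
Let $\zeta\in K$, and assume first that $Z(\zeta)>0$. We apply Lemma~\ref{size} with $\|h\|=2^{-\ord_\zeta h}$ and $L=2^{Z(\zeta)}$. By the choice of $\phi$ and $\psi$, both fractions in that lemma are at most $2^q\le L^q$. In view of (\ref{nu}), the inequality holds at $\zeta$ with $C'=C+qD$.

Now assume that $Z(\zeta)=0$, so that the $a_i$ are regular at $\zeta$ and take distinct values there. If $f$ has a pole at $\zeta$, then $f^{-1}$, $f^{-2}\phi$ and $\psi$ are regular, and the inequality follows from (\ref{forminf}). Otherwise $f$, $\phi$ and $\psi$ are regular, and so is $Q$. There remains the case in which one $u_i$ has a zero of order $e\ge1$.

Put $t:=z-\zeta$ and write $u_i=t^eh$ with $h\in K[\![t]\!]^\times$. For $\lambda\in K$, let
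\[
(v_1,v_2,v):=\begin{cases}(\lambda\phi,\ \psi,\ \lambda\phi)&\text{if }i<q,\\ (\lambda\phi,\ \lambda\phi+\psi,\ -\psi)&\text{if }i=q.\end{cases}
\]
Thus $v$ is the variation of $u_i$ caused by varying $f$ by $v_1$ and $a_q$ by $v_2$. In both cases $t^{e-1}$ divides $v$. As $K$ has characteristic zero, we can write $v=ec\,t^{e-1}h+t^eh_1$ with $c\in K$ and $h_1\in K[\![t]\!]$. Then
\[
\tilde u:=(t+cs)^e(h+sh_1)=u_i+sv+O(s^2),
\]
so (\ref{leading}) gives
\[
P_i(a_q+sv_2,\tilde u)=s^\nu H(v_1,v_2)+O(s^{\nu+1}).
\]
By Lemma~\ref{allmult}, the left side is divisible in $K[\![s,t]\!]$ by $(t+cs)^{n(e-\lceil e/E\rceil)}$. Since $s$ and $t+cs$ are coprime, $H(v_1,v_2)$ is divisible by $t^{n(e-\lceil e/E\rceil)}$. This holds for every $\lambda\in K$, so by (\ref{twoforms}) it holds for $Q$. Finally, $e-\lceil e/E\rceil\ge(1-1/E)(e-1)$.
\end{proof}

It is convenient to replace $\theta(r,a_i)$ by the nonnegative quantity
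\[
\theta_i:=\log^+|1/u_i|_r+N(r,R_i)=T(r,1/u_i)-\Nbar(r,a_i).
\]
Abbreviating $T:=T(r,f)$ and $S:=S(r)$, we have
\begin{equation}\label{thetas}
\theta_i=\theta(r,a_i)+O(S),\qquad0\le\theta_i\le T+O(S).
\end{equation}

\begin{proposition}\label{key}
Put $X:=\sum_{i<q}\theta_i-2T$. Then
\[
\min(X,\theta_q)\le\Big((q+1)\delta+\frac qE\Big)T+O(S).
\]
\end{proposition}

\begin{proof}
Lemma~\ref{divisor} and (\ref{jensen}) give
\[
\log|Q|_r\ge n\Big(1-\frac1E\Big)\sum_iN(r,R_i)-(n+D)N(r,Z_\infty)-O(S).
\]
On the other hand, Lemma~\ref{size} applies to $|\cdot|_r$ with $\log L=O(S)$. By (\ref{jensen}),
\[
\log|\phi|_r=\sum_{i<q}N(r,R_i)-2N(r,Z_\infty)+O(S),\qquad\log|\psi|_r=N(r,R_q)+O(S).
\]
So the logarithms of the two fractions in that lemma are $X+O(S)$ and $\theta_q+O(S)$, and
\[
\log|Q|_r\le(n+D)\log^+|f|_r-n\sum_i\log^+|1/u_i|_r+\nu_1X+\nu_2\theta_q+O(S).
\]
Comparing the two bounds, we find
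\[
n\Big(1-\frac1E\Big)\sum_i\theta_i\le(n+D)T+\nu_1X+\nu_2\theta_q+O(S).
\]
Since $\theta_q\ge0$, (\ref{nu}) yields $\nu_1X+\nu_2\theta_q\le D\max(X,\theta_q)$. We also have $\sum_i\theta_i=X+\theta_q+2T$. Dividing by $n$, we obtain
\[
X+\theta_q\le\delta T+(1+\delta)\max(X,\theta_q)+\frac1E\sum_i\theta_i+O(S).
\]
Now subtract $\max(X,\theta_q)$ from both sides, and use that $\max(X,\theta_q)\le\sum_i\theta_i\le qT+O(S)$ by (\ref{thetas}).
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Choose $\delta$ and $E$ with $(q+1)\delta+q/E\le\epsilon/q$. Apply Proposition~\ref{existence} to the elements $w_1,\dots,w_q$ of $\Z\{w_1,\dots,w_q\}$, and let $\Delta$ be any nonzero coefficient of the resulting $P$. If $\Delta(a_1,\dots,a_q)\neq0$, then substituting $a_i$ for $w_i$ for all $i<q$ gives a differential polynomial satisfying (\ref{nonzero}). Proposition~\ref{key} and (\ref{thetas}) now prove (\ref{dichotomy}) for $j=q$, even with $\epsilon/q$ in place of $\epsilon$. The same $P$ serves for every $j$ after renumbering.

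If instead $a_q$ is differentially transcendental over the other $a_i$, we apply Proposition~\ref{existence} to $\A_0\{w\}$. Then (\ref{nonzero}) holds because $w\mapsto a_q$ embeds this ring in $\M$. This proves the final assertion.

For (\ref{eightthirds}), we have shown that there is a positive function $\rho=(\epsilon/q)T+O(S)$ with
\[
\min\Big\{\theta_j,\ \sum_{i\neq j}\theta_i-2T\Big\}\le\rho
\]
for all $j$ and $r$. Fix $r$, and let $J$ be the set of $j$ with $\theta_j>\rho$. If $\#J\le3$, then $\sum\theta_i\le2T+q\rho+O(S)$ by (\ref{three}). If $\#J\ge4$, then some $j\in J$ has $\theta_j\le\frac14\sum\theta_i$, and for this $j$ we get
\[
\frac34\sum_i\theta_i\le\sum_{i\neq j}\theta_i\le2T+\rho.
\]
In either case $\sum\theta_i\le(\frac83+\epsilon)T+O(S)$, which is (\ref{eightthirds}).
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor}$]
Here $S=o(T)$, and (\ref{yamanoi}) is trivial for $q\le2$. For (\ref{corone}), let $b$ be the deficient small function. We may assume that $\epsilon<\Theta(b)$. Apply the final assertion of Theorem~\ref{main} to $a_1,\dots,a_q,b$, with $\epsilon/2$ in place of $\epsilon$. For large $r$, the first entry $\theta(r,b)$ of the minimum exceeds the right side. So the second entry does not, and (\ref{yamanoi}) follows.

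For (\ref{cortwo}), assume that $\epsilon<\Theta(\infty)$, and let $\Delta$ be attached to $q+1$ and $\epsilon/2$. The functions $1/a_i$ are differentially independent, so $\Delta(w+1/a_1,\dots,w+1/a_q,w)$ is a nonzero element of $\M\{w\}$. By Lemma~\ref{jets}, it does not vanish at some $\pi\in K[z]$. The transformation $y\mapsto\pi+1/y$ carries $\infty$ to $\pi$, and it changes $T$ and the counting functions by $O(S)$. We apply Theorem~\ref{main}(\ref{dichotomy}) to $\pi+1/f$ with targets $\pi+1/a_1,\dots,\pi+1/a_q,\pi$, and conclude as before.

For (\ref{corthree}), part (\ref{corone}) shows that $\sum\Theta(a)\le2$ on every finite subset of $\mathcal F$ that omits a deficient member. This settles the case $s=\infty$. If $4\le s<\infty$, omit the deficient member with least defect; it accounts for at most $1/s$ of the total. The case $s=3$ follows from (\ref{three}), and the case $s\le2$ from $\Theta(a)\le1$.
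\end{proof}

\section{Examples}\label{examples}

\begin{example}\label{general}
Fix $q$ and $\epsilon$, and let $d$ be at least the order of $\Delta$. By Lemma~\ref{jets}, the $q$-tuples of distinct polynomials of degree at most $d$ on which $\Delta$ does not vanish form a nonempty Zariski open subset of $K^{q(d+1)}$. For each such tuple and {\em every} transcendental $f\in\M$, we get
\[
\Big(q-\frac83-\epsilon\Big)T(r,f)\le\sum_{i=1}^q\Nbar(r,a_i)+O(1+\log r).
\]

Entire functions whose Taylor coefficients are jointly algebraically independent over $\Q$ are differentially independent, as one sees by evaluating at $0$. Every disc in $K$ is uncountable, so such coefficients can be chosen to decay as fast as we like. Hence every transcendental $f$ has infinite differentially independent sets of small functions.
\end{example}

\begin{example}
The number $2$ in Theorem~\ref{main}(\ref{dichotomy}) cannot be lowered, whatever the targets. Choose $\zeta_l\in K$ with $1<|\zeta_1|<|\zeta_2|<\cdots$ tending to infinity, and put $h:=\prod(1-z/\zeta_l)^{e_l}$. For $|\zeta_{l+1}|\le r\le|\zeta_{l+2}|$ we have $T(r,h)\ge e_l\log|\zeta_{l+1}/\zeta_l|$. So if the $e_l$ grow quickly enough, then $S(r)$ and the truncated counting function of the zeros of $h$ are both $o(T(r,h))$.

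Let $m\ge1$ and $\beta(x):=x^m(m+1-mx)$, so that $\beta-1$ has a double root at $1$. Define $f$ by setting the cross ratio (\ref{cross}) equal to $\beta(h)$. Then $T(r,f)\sim(m+1)T(r,h)$. Counting the distinct solutions of $\beta(h)=0,\infty,1$ gives
\[
\Theta(a_1)\ge\frac m{m+1},\qquad\Theta(a_2)=1,\qquad\Theta(a_3)\ge\frac1{m+1}.
\]
Thus for $j=3$ and $\epsilon<1/(m+1)$, the inequality fails if $2$ is replaced by $2-2/(m+1)$.
\end{example}

\begin{example}
The polynomials of Proposition~\ref{existence} have unavoidable zeros besides the targets, which is why we had to differentiate them. Take $q=5$, and let $P\in\M\{y\}$ have type $(n,D,E)$ for $a_1,\dots,a_5$, with $D<3n/2$. The expression
\[
\widetilde P(U,V):=V^{n+D}P(U/V)=U^{n+D}P^*(V/U)
\]
is a homogeneous differential polynomial of degree $n+D$. Choose distinct $c_1,\dots,c_5\in K$ and a variable $c$ with derivative zero. Solving five linear equations in six unknowns gives $U,V\in\M[c]$ of degree at most $2$, with $V\neq0$ and $U(c_i)=a_iV(c_i)$ for all $i$.

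As a polynomial in $c$, the element $\widetilde P(U,V)$ has degree at most $2(n+D)<5n$. By Definition~\ref{type}(\ref{lowdeg}), it is divisible by each $(c-c_i)^n$. It is therefore zero, and $P$ vanishes on the whole family $U(c)/V(c)$. These particular zeros have characteristic function $O(S(r))$ and do no harm. We do not know how to show this for all the unavoidable zeros, and it is here that the gap between $8/3$ and $2$ arises.
\end{example}

\end{document}
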